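\documentclass[twoside,fleqn]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }

\title{When the terahertz conductivity peak of
$\rm Y_{1-x}Pr_xBa_2Cu_3O_7$ films proves a rise in the scattering time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The peak in $\sigma_1(T)$ below $T_c$ is usually read as a rise in the
quasiparticle scattering time, but an inhomogeneous condensate also
absorbs. We determine how much of the rise it can imitate. If the local
superfluid fraction is nowhere below $f$, the time obtained from a
two-fluid analysis exceeds the longest true one by at most a factor
$1/f$ in any geometry, and by at most $(1+f^2)/[f(1+f)]$ in an isotropic
planar film of uniform plasma frequency. Both factors are sharp. In such
a film a peak requires a rise if $f\ge0.2253$, and this threshold is also
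sharp. Without a lower limit $f$ the inference fails: we construct films
with an unchanged scattering time that reproduce any narrow quasiparticle
spectrum at all frequencies, apart from a small broad background of
optimal size.
\end{abstract}

\section{INTRODUCTION}

Microwave and terahertz measurements on $\rm YBa_2Cu_3O_7$ (YBCO) show a
broad maximum in $\sigma_1(T)$ below $T_c$, which has been explained by a
growing quasiparticle scattering time \cite{nuss,bonn}. White {\it et al.}
\cite{white} found this maximum in every superconducting member of their
$\rm Y_{1-x}Pr_xBa_2Cu_3O_7$ series. Two-fluid fits to the same films gave
a drop in the scattering rate by more than two orders of magnitude
\cite{buhleier}, and recent fits across the doping range lead to the same
explanation of the peak \cite{sindler}. All these fits treat the film as
homogeneous.

A spread in $T_c$ or in the superfluid density produces extra absorption
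with no change in scattering
\cite{olsson,trunin,corson,orenstein,han,barabash}. The closest
treatment, by Barabash and Stroud \cite{barabash}, gives sum rules for the
extra weight. Its line shapes come from weak-disorder expansions,
effective-medium theory and percolation scaling, so they do not limit what
an unknown microstructure can do at a given frequency. Rigorous bounds on
complex conductivities are known for two phases
\cite{bergman,milton81} and, in terms of correlation functions, for
several phases \cite{milton87}.

Here we prove sharp limits on the imitation for an arbitrary
microstructure and an arbitrary local spectrum of relaxation times, and
we prove a converse. The extremal curves turn out to be the two-phase
circles of Refs.~\cite{bergman,milton81}. What is new is that they bound
this whole class of superconductors, the criteria for the scattering time
that follow, and the exact synthesis of prescribed spectra. We report no
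new measurements.

Our method is quasistatic homogenization. The local conductivity at
$\omega>0$ is
\begin{equation}
\sigma({\bf r})=K({\bf r})\left[\frac{i\,x_s({\bf r})}{\omega}
+\int_0^\tau\frac{\tau'\,dN_{\bf r}(\tau')}{1-i\omega\tau'}\right].
\label{local}
\end{equation}
Here $K({\bf r})=\epsilon_0\omega_p^2({\bf r})$ is bounded above and away
from zero, and $N_{\bf r}$ is any positive measure of mass
$1-x_s({\bf r})$. Thus $\tau$ is an upper limit on all relaxation times in
the sample. The structure is periodic with an arbitrary cell, and
$\av{\cdot}$ is the cell average. The fields obey $\nabla\times{\bf E}=0$,
$\nabla\cdot{\bf J}=0$ and ${\bf J}=\sigma({\bf r}){\bf E}$. The measured
$\sigma=\sigma_1+i\sigma_2$ relates $\av{\bf J}$ to $\av{\bf E}$ along the
probe polarization.

We write $K$ for the effective value of the coefficient $K({\bf r})$ in
the same direction. If all carriers condense at $T=0$, then
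$K=1/[\mu_0\lambda_L^2(0)]$, which is the normalization of
Ref.~\cite{buhleier}.

\section{RESULTS}

We express the data at one frequency through
\begin{equation}
w=X+iY=\frac{\omega}{K}(\sigma_2+i\sigma_1),\qquad \eta=\omega\tau .
\end{equation}
A homogeneous two-fluid model with time $\tau^*$ has
$w=1-x_n/(1+i\omega\tau^*)$. Inverting it gives the apparent scattering
time
\begin{equation}
\tau^*=\frac{\sigma_1}{K-\omega\sigma_2},\qquad
\frac{\tau^*}{\tau}=\frac{Y}{\eta(1-X)} .
\label{taustar}
\end{equation}

In Theorems 1 and 2 we assume $x_s({\bf r})\ge f$ everywhere, with
$0<f<1$. Homogenization commutes with complex conjugation and with
multiplication by a constant. Hence $w$ is the effective value of
$k({\bf r})u({\bf r})$, where $k=K({\bf r})/K$ and, with $s=\omega\tau'$,
\begin{equation}
u=x_s+\int\frac{is\,dN}{1+is}
=\frac{x_s-f+\int a_s\,dN}{1-f},\qquad a_s=\frac{f+is}{1+is}.
\end{equation}
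So $u$ lies in the convex hull $S$ of the point $1$ and the arc
$\{a_s:0\le s\le\eta\}$. We shall use
\begin{equation}
a_s=\frac{f+s^2+is(1-f)}{1+s^2},\qquad |a_s|^2=\frac{f^2+s^2}{1+s^2}.
\label{as}
\end{equation}
The arc and the point $1$ lie on the circle with diameter $[f,1]$, so $S$
is the union of the chords from $a_s$ to $1$. On $S$ we have $X\ge f$ and
$Y\ge0$.

\head{Theorem 1 (any geometry).}
{\it In any dimension, with $K({\bf r})$ a scalar or a real symmetric
positive tensor,}
\begin{equation}
\frac{f\,Y}{\eta}+Y^2\le X(1-X).
\label{any}
\end{equation}
{\it Consequently $\tau^*\le\tau/f$ and $\sigma_1\le K\tau/(4f)$.
Laminates give equality in (\ref{any}) at every frequency. The first
consequence is sharp at every frequency, and the second is sharp for
$f\le1/2$ as $\eta\to0$.}

\head{Proof.}
Let ${\bf E}$ solve the problem with coefficient $ku$, with mean equal to
the real unit polarization vector ${\bf e}$. Put ${\bf J}=ku{\bf E}$ and
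$W=\bar{\bf E}\cdot k{\bf E}\ge0$. Every curl-free field ${\bf E}'$ with
mean ${\bf e}$ satisfies $\av{{\bf E}'\cdot{\bf J}}=w$. The choice
${\bf E}'=\bar{\bf E}$ gives $w=\av{uW}$. Next choose the real solution
${\bf E}_0$ for the coefficient $k$, which has
$\av{{\bf E}_0\cdot k{\bf E}_0}=1$. The Cauchy--Schwarz inequality then
gives $|w|^2\le\av{|u|^2W}$.

Let $L(w)=X-fY/\eta$. By (\ref{as}),
\[
L(a_s)-|a_s|^2=\frac{f(1-f)(1-s/\eta)}{1+s^2}\ge0 ,
\]
and $L(1)=1$. By convexity $|u|^2\le L(u)$ on $S$. Therefore
$|w|^2\le\av{L(u)W}=L(w)$, which is (\ref{any}). The two consequences
follow from (\ref{taustar}), from $Y/\eta=\sigma_1/(K\tau)$, and from
$X\le1$, $X(1-X)\le1/4$.

Equality in (\ref{any}) holds on the circle through $0$, $a_\eta$ and $1$.
Layers with $u=1$ and $u=a_\eta$ in series give
$1/w=p+(1-p)/a_\eta$, which lies on this circle. As $p\to1$,
$\tau^*/\tau\to1/f$. As $\eta\to0$, $X$ takes every value in $[f,1]$,
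including $1/2$ if $f\le1/2$. $\Box$

\medskip
A twinned $c$-axis film is isotropic in the plane, and isotropy tightens
the bound. We call a film {\em planar isotropic} if the problem is
two-dimensional, $K({\bf r})=K$ is a constant scalar, and the effective
tensor is a scalar. Define
\begin{equation}
R(f)=\frac{1+f^2}{f(1+f)},\qquad
\Pi(f)=\begin{cases}
\dfrac{(1+f^2)^2}{4f(1+f)}, & f\le\sqrt2-1,\\[2mm]
1-f, & f\ge\sqrt2-1.\end{cases}
\end{equation}

\head{Theorem 2 (planar isotropic films).}
{\it (a) At every frequency $X\ge f$ and}
\begin{equation}
\frac{f(1+f)\,Y}{\eta}+Y^2\le(1-X)(X+f^2).
\label{iso}
\end{equation}
{\it Consequently $\tau^*\le R(f)\,\tau$ and $\sigma_1\le\Pi(f)K\tau$.
Neither constant can be lowered.}

{\it (b) If all quasiparticles have the same time $\tau$, or if
$3\eta^2\le f$, then}
\begin{equation}
\frac{(1+f)(f+\eta^2)\,Y}{\eta}+(1+\eta^2)Y^2
\le(1-X)\left[(1+\eta^2)X+f^2+\eta^2\right],
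\label{fin}
\end{equation}
{\it and coated discs give equality. In the single-time case the
attainable values of $w$ are exactly those that satisfy (\ref{fin}) and
$Y\ge\eta(1-X)$.}

\head{Proof.}
We start from an identity that rests on planar duality, in the manner of
Refs.~\cite{dykhne,milton88}. Take the mean field
${\bf c}=(1,i)/\sqrt2$ and write ${\bf E}=P{\bf c}+Q\bar{\bf c}$. Then
$|P|^2-|Q|^2=2\,{\rm Im}(\bar E_1E_2)$. Each nonzero Fourier mode of a
curl-free or divergence-free planar field is a complex multiple of a real
vector, so it does not contribute to the average of this expression.
Apply this to ${\bf E}$ and to ${\bf J}=u{\bf E}$, whose mean is
$w{\bf c}$, and use $\av{\bar{\bf E}\cdot{\bf J}}=w$:
\begin{gather*}
\av{|P|^2-|Q|^2}=1,\qquad \av{|u|^2(|P|^2-|Q|^2)}=|w|^2,\\
\av{u(|P|^2+|Q|^2)}=w .
\end{gather*}
For $\varphi(w)=A|w|^2+BX+CY+D$ with real coefficients, these combine to
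\begin{equation}
\varphi(w)=\av{\varphi(u)|P|^2-\varphi(-u)|Q|^2}.
\label{id}
\end{equation}
Thus $\varphi(w)\le0$ whenever $\varphi(u)\le0\le\varphi(-u)$ for all local
values $u$. The choice $\varphi=f-X$ gives $X\ge f$.

For (a), take
\[
\varphi(w)=|w|^2-f^2-L_0(w),\qquad L_0(w)=(1-f^2)X-f(1+f)Y/\eta .
\]
Then $\varphi(1)=0$ and
\[
\varphi(a_s)=-\frac{f(1-f^2)(1-s/\eta)}{1+s^2}\le0 ,
\]
so $\varphi\le0$ on $S$ by convexity. It follows that
$L_0(u)\ge|u|^2-f^2\ge0$ on $S$, and hence
$\varphi(-u)=|u|^2-f^2+L_0(u)\ge0$. By (\ref{id}), $\varphi(w)\le0$, which
is (\ref{iso}). Dividing by $1-X$ and using $X\le1$ gives the bound on
$\tau^*$. Maximizing the right side over $X\ge f$ gives the bound on
$\sigma_1$.

For (b), take
\begin{gather*}
\varphi(w)=(1+\eta^2)|w|^2-f^2-\eta^2-L_1(w),\\
L_1(w)=(1-f^2)X-(1+f)(f+\eta^2)Y/\eta .
\end{gather*}
Then $\varphi(w)\le0$ is (\ref{fin}). We have $\varphi(1)=0$ and
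\begin{align*}
\varphi(a_s)&=-\frac{(1-f^2)(\eta-s)(f+\eta^2)}{\eta(1+s^2)},\\
\varphi(-a_s)&=\frac{(1-f^2)(\eta-s)(f-\eta^2-2\eta s)}{\eta(1+s^2)} .
\end{align*}
The first expression is nonpositive, so $\varphi\le0$ on $S$. The second
is nonnegative for all $s\le\eta$ if $3\eta^2\le f$. In the single-time
case only the chord $s=\eta$ occurs, and there it vanishes.

Along the chord from $a_s$ to $1$, the function $u\mapsto\varphi(-u)$ is
convex. Its initial slope is positive, because
\[
{\rm Re}[\bar a_s(1-a_s)]=\frac{f(1-f)}{1+s^2}>0,\qquad L_1(1-a_s)>0 .
\]
Hence $\varphi(-u)\ge0$ on the whole chord, and (\ref{id}) gives
(\ref{fin}).

To attain the bounds we use the assemblage of Hashin and Shtrikman
\cite{hs,book}. Fill the plane with scaled copies of a disc that has a
core of conductivity $g$ and area fraction $p$, and a coating of
conductivity $h$. The effective conductivity $G$ is isotropic and
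satisfies
\begin{equation}
\frac{G-h}{G+h}=p\,\frac{g-h}{g+h},\quad\text{that is,}\quad
\frac1{G-h}=\frac1{p(g-h)}+\frac{1-p}{2ph}.
\label{hs}
\end{equation}
The formula can be iterated for further concentric shells. With $g=1$ and
$h=a_\eta$, the value $w$ runs from $a_\eta$ to $1$ on the circle through
$a_\eta$, $1$ and $-a_\eta$. This is the circle of equality in
(\ref{fin}). As $\eta\to0$, $X$ covers $[f,1]$ and
$f(1+f)Y/\eta\to(1-X)(X+f^2)$. Thus $R$ and $\Pi$ are optimal.

Finally, in the single-time case the choice $\varphi=\eta(1-X)-Y$ in
(\ref{id}) gives $Y\ge\eta(1-X)$. Conversely, let $w\ne1$ satisfy this and
(\ref{fin}). Replace $f$ by $b\in[f,1]$ in (\ref{fin}). The left side minus
the right side is nonpositive at $b=f$. At $b=1$ it equals
$(1+\eta^2)(2Y/\eta+Y^2-1+X^2)>0$. It therefore vanishes for some $b$, and
$w$ lies on the arc traced by discs whose coating has $x_s=b$. $\Box$

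\medskip
We now turn to the temperature dependence. Suppose that no relaxation
time below $T_c$ exceeds the normal-state value $\tau$. A peak means that
$\sigma_1$ exceeds $\sigma_{1N}$, the real part of
$\sigma_N=K\tau/(1-i\omega\tau)$. Let $f_c=0.22527\ldots$ be the root in
$(0,1)$ of
\begin{equation}
(1-f^2)^2=4f .
\end{equation}

\head{Corollary.}
{\it If $f\ge f_c$ and $\omega\tau\le1$, every planar isotropic film has
$\sigma_1\le\sigma_{1N}$. For each $f<f_c$ there is such a film with
$\sigma_1>\sigma_{1N}$ at low frequency.}

\head{Proof.}
Put $v=1/(1+\eta^2)\in[1/2,1]$. If $\sigma_1>\sigma_{1N}$, then $Y>\eta v$,
and the left side of (\ref{iso}) exceeds $f(1+f)v+v(1-v)$. This is concave
in $v$. At $v=1$ it is at least $(1+f^2)^2/4$ because $f\ge f_c$. At
$v=1/2$ it is at least $(1+f^2)^2/4$ because $2f\ge f^4$. But
$(1+f^2)^2/4$ is the maximum of the right side of (\ref{iso}), which is a
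contradiction. For $f<f_c$ we have $\Pi(f)>1$, and $\Pi$ is approached as
$\eta\to0$. $\Box$

\medskip
One might hope to dispense with $f$ by fitting the line shape. The next
result shows how little the line shape adds. Consider spectra
\begin{equation}
\sigma(\omega)=K\tau\int\frac{dm(t)}{t-i\omega\tau},
\label{spec}
\end{equation}
where $m$ is a probability measure. Weight at $t=0$ is superfluid, and
weight at $t>0$ is a Drude term with time $\tau/t$.

\head{Theorem 3 (converse).}
{\it Let $m$ be carried by $[0,t_0]\cup\{1\}$ with $t_0<1$, and suppose
that}
\begin{equation}
\int t\,dm\ge2t_0 .
\label{cond}
\end{equation}
{\it Then (\ref{spec}) is, at all frequencies, the conductivity of a
planar isotropic film in which $0\le x_s({\bf r})\le1$ and every
quasiparticle has the same time $\tau$. The constant $2$ cannot be
lowered. If $m$ has finitely many atoms, the film constructed below has
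the largest minimum of $x_s$ among all such films.}

\head{Proof.}
Put $\zeta=i\omega\tau$. With a single time, (\ref{local}) reads
\[
\sigma({\bf r})=\frac{iK}{\omega}\,\frac{x_s({\bf r})-\zeta}{1-\zeta}.
\]
So the coefficient $x_s({\bf r})-\zeta$ must have the effective value
\begin{equation}
G(\zeta)=-\zeta(1-\zeta)\int\frac{dm(t)}{t-\zeta}
=\beta-\zeta-\int\frac{t(1-t)\,dm(t)}{t-\zeta},
\label{G}
\end{equation}
where $\beta=1-\int t\,dm$. Assume first that $m$ has finitely many atoms.
Then
\begin{equation}
G=\beta-\zeta-\sum_{j=1}^n\frac{c_j}{t_j-\zeta},\qquad
c_j>0,\quad t_1<\dots<t_n .
\label{class}
\end{equation}

{\it Step 1: removal of one shell.} Peeling off coatings is Milton's method
for two phases \cite{milton81,putinar}, where Keller's interchange
relation restricts the functions that can be reached. We choose a new
material for each shell, and this removes the restriction.

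If $n=0$, a homogeneous disc will do. For $n\ge1$, $G$ decreases from
$+\infty$ to $-\infty$ on $(-\infty,t_1)$. Let $b$ be its zero there, and
take the coating $h=b-\zeta$. Since $h$ also vanishes at $b$, so does
\[
H=G-h=\beta-b-\sum_j\frac{c_j}{t_j-\zeta},
\]
which shows that $\beta>b$. The function $H$ decreases between its poles.
Its other $n-1$ zeros are therefore points $\alpha_j\in(t_j,t_{j+1})$, and
\[
\frac1H=\frac{r_0}{b-\zeta}+M(\zeta),\qquad
M(\zeta)=\frac1{\beta-b}+\sum_{j=1}^{n-1}\frac{r_j}{\alpha_j-\zeta},
\]
with all $r_j>0$. Choose $p=1/(1+2r_0)\in(0,1)$. Then (\ref{hs}) holds with
the core $g=h+1/(pM)$.

The function $M$ increases between its poles and tends to a positive limit
at infinity. It thus has $n-1$ simple real zeros, one to the right of each
pole. So $g$ again has the form (\ref{class}), with $n-1$ poles and with
$\beta'=b+(\beta-b)/p$. For $\zeta\le b$ we have $h\ge0$ and $M>0$, so the
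smallest zero of $g$ exceeds $b$.

By induction, $G$ is realized by discs with $n+1$ concentric zones, in
which $x_s=b_1<\dots<b_{n+1}$ from the rim inward. The relation
$\beta=p\beta'+(1-p)b$ shows that $\beta$ is the area average of $x_s$.

{\it Step 2: the values are physical.} By (\ref{G}), $G>0$ for $\zeta<0$,
so $b_1\ge0$. It remains to show that $b_{n+1}\le1$. We may take $n\ge1$.

On the unit disc, consider continuous potentials $\Phi=F(\rho)\cos\theta$
that are harmonic in each zone. They form a space of dimension $n+1$. The
function $G$ is the stationary value of
$\pi^{-1}\int(x_s-\zeta)|\nabla\Phi|^2$ subject to $F(1)=1$. Its poles are
therefore among the $n$ eigenvalues of the quotient
\[
\int x_s|\nabla\Phi|^2\Big/\int|\nabla\Phi|^2
\]
on the subspace $F(1)=0$. Since $G$ has $n$ distinct poles, they are all
the eigenvalues, and the quotient is at most $t_n$.

Let the innermost zone have radius $\rho_c$, and put $q=\rho_c^2$. Choose
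$F=\rho/\rho_c$ inside it and $F=\rho_c(\rho^{-1}-\rho)/(1-q)$ outside. The
two regions contribute $\pi$ and $\pi(1+q)/(1-q)$ to
$\int|\nabla\Phi|^2$, so the share of the innermost zone is $(1-q)/2$.
Hence
\[
t_n-b_1\ge\tfrac12(1-q)(b_{n+1}-b_1).
\]
Also $\beta-b_1\ge q(b_{n+1}-b_1)$. Adding twice the first inequality to
the second gives
\[
b_{n+1}\le\beta+2(t_n-b_1)\le\beta+2t_0\le1 ,
\]
where the last step is (\ref{cond}).

{\it Step 3: general $m$.} Move the mass in $[0,t_0]$ upward to the points
of successively finer grids that contain $t_0$. This preserves
(\ref{cond}). The resulting radial profiles are monotone with values in
$[0,1]$. By Helly's theorem, a subsequence converges almost everywhere to
a profile $x_s$.

Use one fixed packing of discs for all the profiles. At $\zeta=i\eta$ the
cell problems are uniformly coercive, and reciprocity gives
\[
G^{(l)}-G^{(\infty)}=\av{(x_s^{(l)}-x_s)\,{\bf E}^{(l)}\cdot{\bf E}} ,
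\]
where $G^{(\infty)}$ and ${\bf E}$ belong to the limiting film. The fields
${\bf E}^{(l)}$ are bounded in mean square, so the right side tends to zero
by dominated convergence. Since $G^{(l)}$ also tends to (\ref{G}), the
limiting film has the required spectrum.

{\it Step 4: optimality.} For any film, the effective value of
$x_s({\bf r})-\zeta$ is analytic off the interval
$[\min x_s,\max x_s]$ and is positive for real $\zeta<\min x_s$. If it
equals (\ref{class}), then $\min x_s\le b_1$.

For large $\zeta$, the standard second-order expansion of an isotropic
planar medium \cite{barabash,book} gives
\[
G=\av{x_s}-\zeta+\frac{{\rm Var}\,x_s}{2\zeta}+O(\zeta^{-2}).
\]
Compare this with (\ref{G}), and write $M_j=\int t^j\,dm$. We obtain
\begin{equation}
\av{x_s}=1-M_1,\qquad {\rm Var}\,x_s=2(M_1-M_2).
\end{equation}
Because $0\le x_s\le1$, the variance is at most $M_1(1-M_1)$, so
\begin{equation}
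M_1+M_1^2\le2M_2 .
\label{mom}
\end{equation}
If $m$ has positive mass at $t_0$ and the rest at $1$, then $M_1<1$ and
$M_2=(1+t_0)M_1-t_0$. In this case (\ref{mom}) becomes
$(1-M_1)(M_1-2t_0)\ge0$, so (\ref{cond}) is necessary. $\Box$

\medskip
As an example, let $\sigma^*$ be a two-fluid spectrum with total weight
$K$, normal fraction $x_n$ and time $\tau^*\ge2\tau$. By Theorem 3, a film
with the unchanged time $\tau$ has exactly
\begin{equation}
\sigma=(1-\varepsilon)\sigma^*+\varepsilon\sigma_N,\qquad
\varepsilon=2\tau/\tau^* .
\end{equation}
For a hundredfold apparent rise, $\varepsilon=0.02$. The factor
$1-\varepsilon$ is absorbed into the fitted plasma frequency. Relative to
$\sigma_1^*$, the background $\varepsilon\sigma_{1N}$ is at most
$2[(\tau/\tau^*)^2+(\omega\tau)^2]/x_n$. At fixed $x_n$ it is thus
negligible when $\tau\ll\tau^*$ and $\omega\tau\ll1$.

The background cannot be removed altogether. If the two-fluid form holds
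exactly at all frequencies, (\ref{mom}) gives $\tau^*/\tau\le2-x_n$.
Far-infrared data at $\omega\tau\sim1$ can therefore test an imitation
that terahertz data miss.

Table 1 applies the bounds to the films of Refs.~\cite{white,buhleier}. In
pure YBCO the peak in $\sigma_1$ is about 20 times $\sigma_1(100\,{\rm K})$
\cite{buhleier}. Take $K$ independent of temperature, as in the two-fluid
analysis. Put $\tau_0=\sigma_1(100\,{\rm K})/K$, which is the normal-state
time when that time is uniform and short compared with $1/\omega$.
Theorem 1 then gives
\begin{equation}
\tau\gtrsim80f\,\tau_0
\end{equation}
at the peak, whatever the geometry. Either the scattering time has risen,
or parts of the film have a superfluid fraction below about $1.25\%$ at
that temperature.

\begin{table}[hbt]
\caption{The optimal constants, and the resulting lower limits on
$\tau/\tau_0$ for a peak ratio of 20. Values are rounded.}
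\centering
\begin{tabular}{|c||c|c|c|c|}
\hline
$f$ & $R(f)$ & $\Pi(f)$ & any geometry & planar isotropic\\
\hline\hline
0.0125 & 79.0 & 19.8 & 1.0 & 1.0\\ \hline
0.05 & 19.1 & 4.79 & 4.0 & 4.2\\ \hline
0.1 & 9.18 & 2.32 & 8.0 & 8.6\\ \hline
0.2253 & 3.81 & 1.00 & 18 & 20\\ \hline
0.5 & 1.67 & 0.50 & 40 & 40\\
\hline
\end{tabular}
\end{table}

For the Pr alloys the question is whether disorder creates such regions.
If the local fraction is at least $1-[T/T_c({\bf r})]^2$, the Corollary
applies for all $T\le0.88\min T_c({\bf r})$. In that range no arrangement
of the local $T_c$ in a planar isotropic film can lift $\sigma_1$ above
$\sigma_{1N}$ without a rise in $\tau$.

These results assume the local, quasistatic response (\ref{local}). They
do not cover coherence factors or critical fluctuations, and they do not
bear on the spin-gap feature reported above $T_c$ \cite{white}. Within
that model, the peak proves a longer scattering time once an independent
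probe puts a large enough floor under the local superfluid fraction, and
Theorems 1 and 2 give the best bounds that such a floor allows.

\end{document}
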